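\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainresult}{Main result}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\oct}{oct}
\DeclareMathOperator{\re}{Re}
\newcommand{\Dext}{\mathcal{D}_{\infty}^{ext}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Partial sums of general Dirichlet series]{Optimal bounds for partial sums of general Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the norm of the partial sum operator $S_N$ on the space of somewhere convergent Dirichlet series $\sum a_ne^{-\lambda_ns}$ with a bounded holomorphic extension to $[Re>0]$. For every frequency $\lambda$ this norm is controlled by a capacity of the terms on either side of $\lambda_N$, which improves estimates of Schoolmann and Bayart. For each choice of $\lambda_1,\ldots,\lambda_{N+1}$, and for each choice of $\lambda_N,\lambda_{N+1},\ldots$, our bound is, up to a universal constant, the best one that these numbers allow. Using both sides at once we obtain a further estimate, optimal up to a power, and Bohr's theorem under a condition weaker than Bayart's.
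\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_n)$ be a frequency, that is, $0\le\lambda_1<\lambda_2<\cdots\to\infty$. Following \cite{Sch}, we write $\Dext(\lambda)$ for the space of series $D=\sum a_ne^{-\lambda_ns}$ that converge somewhere and whose sum continues to a bounded holomorphic function on $[Re>0]$. The supremum of the modulus of this function is the norm $\|D\|_\infty$. The frequency is said to satisfy Bohr's theorem if all these series converge uniformly on each half plane $[Re>\delta]$, $\delta>0$. The first sufficient conditions are due to Bohr \cite{Bohr} and Landau \cite{Landau21}. The quantitative problem behind them is to estimate the norm on $\Dext(\lambda)$ of
\[
S_N(D)=\sum_{n=1}^Na_ne^{-\lambda_ns}.
\]

For $\lambda=(n)$ this norm has order $\log N$ by Landau \cite{Landau13}. The order is the same for $\lambda=(\log n)$: the upper bound is due to Balasubramanian, Calado and Queff\'elec \cite{BCQ}, and the lower bound to Chen and Fu \cite{CF}. For arbitrary $\lambda$, Schoolmann \cite[Theorem 3.2]{Sch} proved
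\begin{equation}\label{sch}
\|S_N\|\le C\,\frac{\Gamma(k+1)}{k}\Big(\frac{\lambda_{N+1}}{\lambda_{N+1}-\lambda_N}\Big)^k,\qquad 0<k\le1 .
\end{equation}
To our knowledge the best general estimate so far is Bayart's \cite[Theorem 3.2]{Bay},
\begin{equation}\label{bay}
\|S_N\|\le C\inf_{M>N}\Big(\log\frac{\lambda_M+\lambda_N}{\lambda_M-\lambda_N}+M-N\Big),
\end{equation}
where the choice $M=N+1$ corresponds to the best $k$ in \eqref{sch}. Bayart's condition $(NC)$ asks that this infimum be $e^{o(\lambda_N)}$, and it implies Bohr's theorem.

Both estimates look at only one side of the cut between $\lambda_N$ and $\lambda_{N+1}$. We find the optimal estimate of this kind. For $j\in\mathbf Z$ let
\[
\mathcal I_j=\big\{[l2^j,(l+1)2^j)\ \big|\ l=1,2,\ldots\big\};
\]
note that $[0,2^j)$ is left out. A measure $\nu\ge0$ on a finite set $E\subset(0,\infty)$ is called \emph{admissible} if
\begin{equation}\label{adm}
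\sum_{I\in\mathcal I_j}\nu(I)^2\le1\qquad\text{for all }j\in\mathbf Z .
\end{equation}
The \emph{capacity} $\capa(E)$ is the largest total mass of an admissible measure on $E$. We apply it to the sets of distances
\[
E_N^-=\{\lambda_{N+1}-\lambda_n\mid n\le N\},\qquad
E_N^+=\{\lambda_n-\lambda_N\mid \lambda_N<\lambda_n\le2\lambda_N\}.
\]

\begin{mainresult}
For every frequency $\lambda$ and every $N$,
\[
\|S_N\|\le C\min\big(\capa(E_N^-),\,1+\capa(E_N^+)\big).
\]
For every $\lambda$ and $N$, the first bound is attained up to a universal constant after adding finitely many terms to $\lambda$ above $\lambda_{N+1}$, and the second after adding finitely many terms below $\lambda_N$.
\end{mainresult}

The precise statement is Theorem \ref{main}. It contains \eqref{sch} and \eqref{bay}, and it can be exponentially smaller than both (Corollary \ref{cor} and Remark \ref{cluster}).

One can do better by looking at both sides together. In Section \ref{both} we find the exact optimal bound when it is known which dyadic distances from the cut occur on each side (Theorem \ref{zig}). We also find the optimal bound up to a power when all distances are known up to a constant factor (Theorem \ref{two}). In Section \ref{bohr} we deduce Bohr's theorem under a condition weaker than $(NC)$.

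Let us say what is not achieved. The exponents in Theorem \ref{two} do not match, and our condition for Bohr's theorem is only sufficient. We also do not compute $\|S_N\|$ for every individual frequency. Approximate positions of the terms cannot suffice for that: an arbitrarily small perturbation makes $\lambda$ linearly independent over $\mathbf Q$, and then $\|S_N\|=1$ by \cite[Theorem 4.7]{Sch}.

Several ideas come from earlier work. As in \cite{Bay}, we bound $S_N$ by Fourier multipliers. Inequality \eqref{adm} is C.~Fefferman's condition for multipliers from $H^1$ to $\ell_1$, see Sledd and Stegenga \cite{SS}, and we combine it with Nehari's duality argument \cite{Neh}. The upper bound uses Bernstein's criterion for absolute convergence in a form that is stable under contractions, as in Beurling \cite{Beu}. Section \ref{both} uses Riesz products as in the theory of Sidon sets \cite{Rud}, M\'ela's device of combining them for different values of a parameter \cite{Mela}, and the random selection of frequencies from Bourgain's work on sums of sines \cite{Bou}.

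\section{General Dirichlet series and capacity}

The letters $C$ and $c$ denote positive universal constants, which may change from line to line.

\subsection{Reduction to polynomials}
A polynomial is a finite sum $f(t)=\sum a_\xi e^{i\xi t}$ with real $\xi$. Its spectrum is $\{\xi\mid a_\xi\ne0\}$, its mean value is $\mathcal M(f)$, and $\|f\|_\infty$ is its supremum norm on $\mathbf R$. If $R=\sum r_\xi e^{i\xi t}$ is another polynomial, we put $f*R=\sum a_\xi r_\xi e^{i\xi t}$. Then
\begin{equation}\label{conv}
\|f*R\|_\infty\le\mathcal M(|R|)\,\|f\|_\infty .
\end{equation}
Let $A$ be the algebra of functions $u(\xi)=\int\psi(t)e^{i\xi t}dt$ with $\psi\in L_1(\mathbf R)$, normed by $\|u\|_A=\|\psi\|_1$. This norm is invariant under affine changes of $\xi$, and
\begin{equation}\label{mult}
\Big\|\sum a_\xi u(\xi)e^{i\xi t}\Big\|_\infty\le\|u\|_A\|f\|_\infty .
\end{equation}
The triangle $\Delta(\xi)=\max(0,1-|\xi|)$ has norm $1$. It corresponds to the Fej\'er kernel $K(t)=\frac1{2\pi}\big(\frac{\sin(t/2)}{t/2}\big)^2$. The trapezoid $V(\xi)=2\Delta(\xi/2)-\Delta(\xi)$ equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and has norm at most $3$.

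For a frequency $\mu$ and $x\ge0$, let $S^\mu_{\le x}$ be the operator on $\Dext(\mu)$ that keeps the terms with $\mu_n\le x$. Thus $S_N=S^\lambda_{\le\lambda_N}$.

\begin{lemma}\label{red}
The norm $\|S^\mu_{\le x}\|$ is the supremum of $|\sum_{\xi\le x}a_\xi|$ over all polynomials $f=\sum a_\xi e^{i\xi t}$ with spectrum in $\mu$ and $\|f\|_\infty\le1$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.1]{Bay}, if $D=\sum a_ne^{-\mu_ns}\in\Dext(\mu)$ and $u\in A$ has compact support, then $\|\sum a_nu(\mu_n)e^{-\mu_ns}\|_\infty\le\|u\|_A\|D\|_\infty$. Taking $u=\Delta(\cdot/y)$ and letting $y\to\infty$, we see that it suffices to test the operator on Dirichlet polynomials. Their norm is the supremum on the imaginary axis, and it is invariant under vertical translations.
\end{proof}

\subsection{Computing the capacity}
We call the intervals $[2^j,2^{j+1})$ octaves. Let $n_j$ be the number of points of $E$ in the $j$th octave, and let $\oct(E)$ be the number of $j$ with $n_j>0$. Put
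\[
\kappa(E)=\min_{J\subset\mathbf Z}\Big(|J|+\Big(\sum_{j\notin J}n_j\Big)^{1/2}\Big).
\]

\begin{lemma}\label{cap}
We have $\oct(E)^{1/2}\le\capa(E)\le\kappa(E)$. If, for some $\theta>0$ and all $j$, the points of $E$ in the $j$th octave are at least $\theta2^j/n_j$ apart, then $\kappa(E)\le2(1+2/\theta)^{1/2}\capa(E)$.
\end{lemma}

\begin{proof}
Each interval in \eqref{adm} lies in one octave. So placing mass $\oct(E)^{-1/2}$ on one point of each occupied octave gives an admissible measure. Conversely, an admissible $\nu$ gives mass at most $1$ to each octave, and \eqref{adm} for $j\to-\infty$ shows $\sum_\xi\nu(\{\xi\})^2\le1$. By Cauchy--Schwarz, $\nu(E)\le\kappa(E)$.

For the last claim let $j$ run over the occupied octaves. Suppose that $0\le m_j\le1$ and $\sum m_j^2/n_j\le1$, and spread mass $m_j$ evenly over the points of $E$ in the $j$th octave. An interval of $\mathcal I_k$ inside this octave contains at most $1+2^{k-j}n_j/\theta$ of them. Hence
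\[
\sum_{I\in\mathcal I_k}\nu(I)^2\le\sum_{j\ge k}m_j^2\Big(\frac1{n_j}+\frac{2^{k-j}}\theta\Big)\le1+\frac2\theta .
\]
It remains to achieve $\kappa(E)\le2\sum m_j$. If $\sum1/n_j\le1$, take $m_j=1$. Otherwise take $m_j=\min(1,\tau n_j)$, with $\tau$ chosen so that $\sum m_j^2/n_j=1$. Then $1\le\tau\sum m_j$. For $J=\{j\mid m_j=1\}$ we get $|J|\le\sum m_j$ and $(\sum_{j\notin J}n_j)^{1/2}\le1/\tau\le\sum m_j$.
\end{proof}

\begin{remark}\upshape
In general the numbers $n_j$ do not determine the order of the capacity. For $1\le k\le m$ let $E$ consist of the integers in the intervals $[2^i,2^i+2^{i-k})$, $k\le i<k+m$. Then $\capa(E)$ has order $m/\sqrt k$. Indeed, $k$ consecutive clusters, starting with $i=i_0$, are covered by $k$ intervals of $\mathcal I_{i_0}$, so together they carry mass at most $\sqrt k$. On the other hand, spreading mass $(k+2)^{-1/2}$ evenly over each cluster gives an admissible measure. An evenly spaced set with the same $n_j$ has capacity of order $m$.
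\end{remark}

\section{Main result and its proof}

\begin{theorem}\label{main}
Let $\lambda$ be a frequency and $N\in\mathbf N$.
\begin{enumerate}
\item[(a)] If $\mu$ runs over all frequencies with the same terms as $\lambda$ in $[0,\lambda_{N+1}]$, then
\[
c\capa(E_N^-)\le\sup_\mu\|S^\mu_{\le\lambda_N}\|\le C\capa(E_N^-).
\]
\item[(b)] If $\mu$ runs over all frequencies with the same terms as $\lambda$ in $[\lambda_N,\infty)$, then
\[
c\,\big(1+\capa(E_N^+)\big)\le\sup_\mu\|S^\mu_{\le\lambda_N}\|\le C\big(1+\capa(E_N^+)\big).
\]
\end{enumerate}
In both cases the lower bound holds for some $\mu$ obtained by adding finitely many terms to $\lambda$.
\end{theorem}

The proof rests on two propositions, which are dual to each other. In both, $E\subset(0,\infty)$ is finite.

\begin{proposition}\label{upper}
There is $u\in A$ with $u=1$ on $E$, $u=0$ on $(-\infty,0]$ and $\|u\|_A\le C\capa(E)$.
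\end{proposition}

\begin{proposition}\label{lower}
Let $\nu$ be admissible on $E$, and let $g(t)=\sum_{\xi\in E}\nu(\{\xi\})e^{i\xi t}$. There is a polynomial $g^-$ with spectrum in $(-\infty,0]$ such that $\|g+g^-\|_\infty\le C$. Its spectrum may be taken in the group generated by $E$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
We use Lemma \ref{red} throughout.

(a) Take $u$ from Proposition \ref{upper} for $E_N^-$. The function $u(\lambda_{N+1}-\xi)$ equals $1$ at $\lambda_1,\ldots,\lambda_N$ and vanishes for $\xi\ge\lambda_{N+1}$. So \eqref{mult} gives the upper bound.

For the lower bound apply Proposition \ref{lower} to an admissible measure of maximal mass on $E_N^-$. The polynomial $e^{i\lambda_{N+1}t}(g+g^-)(-t)$ has norm at most $C$ and spectrum in $\{\lambda_1,\ldots,\lambda_N\}\cup[\lambda_{N+1},\infty)$. Its coefficients at $\lambda_1,\ldots,\lambda_N$ add up to $\capa(E_N^-)$. We obtain $\mu$ by adding this spectrum to $\lambda$.

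(b) If $\lambda_N=0$, then $E_N^+$ is empty and the norm is $1$. So let $\lambda_N>0$, and take $u$ from Proposition \ref{upper} for $E_N^+$. The function $V(\xi/\lambda_N)(1-u(\xi-\lambda_N))$ equals $1$ on $[0,\lambda_N]$ and vanishes at all $\lambda_n$ with $n>N$. Its norm is at most $3(1+\|u\|_A)$, which gives the upper bound.

For the lower bound apply Proposition \ref{lower} to an admissible measure of maximal mass on $E_N^+\subset(0,\lambda_N]$. Multiply the coefficient of $g+g^-$ at $\xi$ by $\Delta(\xi/\lambda_N-1/2)$. This factor is at least $1/2$ on $E_N^+$ and vanishes for $\xi\le-\lambda_N/2$. After multiplication by $e^{i\lambda_Nt}$ we have a polynomial $f$ with $\|f\|_\infty\le C$ and spectrum in $[0,\lambda_N]\cup\lambda$. Its coefficients above $\lambda_N$ add up to at least $\capa(E_N^+)/2$. Since $|f(0)|\le C$, adding its spectrum to $\lambda$ yields $\|S^\mu_{\le\lambda_N}\|\ge\capa(E_N^+)/(2C)-1$. This norm is also at least $1$, and the claim follows.
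\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
We may assume $E\ne\emptyset$. Condition \eqref{adm} is void for large $j$, and it is the same for all sufficiently negative $j$. So we may restrict it to finitely many $j$, and to the intervals that meet $E$.

For a family $w=(w_I)$ of non-negative weights on these intervals put $\omega_j=(\sum_{I\in\mathcal I_j}w_I^2)^{1/2}$. By the definition of the capacity, every probability measure $p$ on $E$ satisfies
\[
\frac1{\capa(E)}\le\max_j\Big(\sum_{I\in\mathcal I_j}p(I)^2\Big)^{1/2}=\max_{\sum_j\omega_j\le1}\ \sum_Iw_I\,p(I).
\]
By the minimax theorem a single $w$ works for all $p$. Multiplying it by $\capa(E)$ we obtain
\begin{equation}\label{cover}
\sum_{I\ni\xi}w_I\ge1\quad(\xi\in E),\qquad\sum_j\omega_j\le\capa(E).
\end{equation}

Let $\phi_I$ be the trapezoid that equals $1$ on $I$ and decreases linearly to $0$ on the two neighbouring intervals of the same length. It vanishes on $(-\infty,0]$, because $[0,2^j)\notin\mathcal I_j$. Put
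\[
W_j=\sum_{I\in\mathcal I_j}w_I\phi_I,\qquad u=\min\Big(1,\sum_jW_j\Big).
\]
By \eqref{cover}, $u$ takes the required values. To estimate its norm we use
\[
\mathcal B(v)=\int_0^\infty\|v(\cdot+y)-v\|_2\,\frac{dy}{y^{3/2}} .
\]
For fixed $j$ at most three of the $\phi_I$ are non-zero at any point. So $\|W_j\|_2\le C2^{j/2}\omega_j$ and $\|W_j'\|_2\le C2^{-j/2}\omega_j$, whence
\[
\mathcal B(W_j)\le C\omega_j\int_0^\infty\min(2^{j/2},y2^{-j/2})\,\frac{dy}{y^{3/2}}=4C\omega_j .
\]
Since $\min(1,\cdot)$ is a contraction, $\mathcal B(u)\le\sum_j\mathcal B(W_j)\le C\capa(E)$.

Finally let $\psi(t)=\frac1{2\pi}\int u(\xi)e^{-i\xi t}d\xi$. For $1\le y|t|\le2$ we have $|e^{iyt}-1|\ge c$. So by Cauchy--Schwarz and Plancherel,
\[
\int_{1\le y|t|\le2}|\psi(t)|\,dt\le Cy^{-1/2}\|u(\cdot+y)-u\|_2 .
\]
Integration with respect to $dy/y$ gives $\|\psi\|_1\log2\le C\mathcal B(u)$. As $u$ is continuous with compact support, Fourier inversion shows $u\in A$ and $\|u\|_A\le C\capa(E)$.
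\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Write $\nu_\xi=\nu(\{\xi\})$. We begin with $\|g\|_{BMO}\le C$. This is the sufficiency of Fefferman's condition \cite{SS}, and we recall the argument.

Let $T$ be an interval with centre $t_0$ and $2^{-j-1}<|T|\le2^{-j}$. Split $g=g_0+g_1$, where $g_0$ contains the terms with $\xi<2^j$. Each octave has mass at most $1$, so $|g_0'|\le2^{j+1}$, and $|g_0-g_0(t_0)|\le1$ on $T$. Moreover,
\begin{align*}
\frac1{|T|}\int_T|g_1|^2&\le C\int|g_1(t)|^2\,2^jK(2^j(t-t_0))\,dt\\
&\le C\sum_{\substack{\xi,\xi'\ge2^j\\|\xi-\xi'|<2^j}}\nu_\xi\nu_{\xi'}\le3C\sum_{I\in\mathcal I_j}\nu(I)^2\le3C .
\end{align*}
This proves the claim. By the duality of $H^1$ and $BMO$ \cite{FS}, we therefore have $|\int F\bar g|\le C\|F\|_1$ for every $F\in L_1(\mathbf R)$ whose Fourier transform vanishes on $(-\infty,0]$.

Let $p=\sum_{\gamma>0}c_\gamma e^{i\gamma t}$ be a polynomial. For small $\delta>0$ the last inequality applies to $F(t)=p(t)\,\delta K(\delta t)$, and $\int F\bar g=\sum\nu_\xi c_\xi$. As $\delta\to0$, the norm $\|F\|_1$ tends to $\mathcal M(|p|)$. Hence
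\begin{equation}\label{feff}
\Big|\sum_{\xi\in E}\nu_\xi c_\xi\Big|\le C\mathcal M(|p|).
\end{equation}

The group $G$ generated by $E$ is isomorphic to some $\mathbf Z^d$. Polynomials with spectrum in $G$ thus become trigonometric polynomials on $\mathbf T^d$. By the Kronecker--Weyl theorem their supremum norms and the mean values of their moduli are preserved. Let $\rho$ be the distance in $C(\mathbf T^d)$ from $g$ to the span of the characters $\gamma\in G$ with $\gamma\le0$. By the Hahn--Banach theorem there is a measure $m$ on $\mathbf T^d$ with
\[
\|m\|\le1,\qquad\widehat m(\gamma)=0\ \ (\gamma\le0),\qquad\sum_{\xi\in E}\nu_\xi\widehat m(\xi)=\rho .
\]
Applying \eqref{feff} to the Fej\'er means of $m$ and passing to the limit, we get $\rho\le C$. This provides $g^-$.
\end{proof}

\begin{corollary}\label{cor}
For every frequency $\lambda$ and all $M>N$,
\[
\|S_N\|\le C\Big(1+\log\frac{\lambda_M}{\lambda_M-\lambda_N}+\sqrt{M-N-1}\Big).
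\]
If $\lambda$ consists of integers and contains every integer above $\lambda_{N+1}$, then
\[
c\capa(E_N^-)\le\|S_N\|\le C\capa(E_N^-).
\]
\end{corollary}

\begin{proof}
All but $M-N-1$ points of $E_N^+$ lie in $[\lambda_M-\lambda_N,\lambda_M]$. So the first claim follows from Theorem \ref{main} and Lemma \ref{cap}. In the second case $g^-$ has integer spectrum, so no terms have to be added in the proof of (a).
\end{proof}

The second claim gives the order of $\|S_N\|$ for power series with arbitrary prescribed gaps before the cut. Without gaps it is Landau's $\log N$. For lacunary $E_N^-$ it is $\sqrt N$, which corresponds to Paley's inequality \cite{Paley}.

\begin{remark}\label{cluster}\upshape
Let $\lambda$ consist of the numbers $k+l\delta_k$, where $k\ge1$, $0\le l<2^{k^2}$ and $\delta_k=\exp(-e^{k^2})$. In the middle of the $k$th cluster the right-hand sides of \eqref{sch} and \eqref{bay} are at least $c2^{k^2}$. But throughout this cluster $E_N^+\subset[\delta_k,2^{k^2}\delta_k]\cup[\frac12,k+1]$, so Theorem \ref{main} gives $\|S_N\|\le Ck^2$.
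\end{remark}

\section{About both sides of the cut}\label{both}

Fix $\lambda_N<x<\lambda_{N+1}$ and put $\Lambda=\{(\lambda_n-x)/x\mid n\in\mathbf N\}$. By Lemma \ref{red}, $\|S_N\|$ is the supremum of $|\sum_{\xi<0}a_\xi|$ over the polynomials with spectrum in $\Lambda$ and norm at most $1$. For $j\ge0$ and $\eps=\pm1$ let
\[
O_j^\eps=\eps\,(2^{-j-1},2^{-j}],\qquad B_j^\eps=\Lambda\cap O_j^\eps .
\]
We call $B_j^\eps$ the block with index $j$ and sign $\eps$. The blocks cover $\Lambda\setminus(1,\infty)$. A \emph{zigzag} is a sequence of blocks with strictly increasing indices and alternating signs.

\begin{theorem}\label{zig}
Let $Z$ be the greatest length of a zigzag of non-empty blocks. Then $\|S_N\|\le CZ$. Conversely, by adding finitely many points to the non-empty blocks one obtains a frequency $\mu$ with $\|S^\mu_{\le x}\|\ge cZ$.
\end{theorem}

Next we take the sizes of the blocks into account. Let $H=H(\lambda,x)\ge1$ be the largest integer $h$ for which at least one of the following holds:
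\begin{enumerate}
\item[(A)] there is a zigzag of $h$ blocks, each with at least $h$ points;
\item[(B)] for some sign $\eps$ there are $h$ indices $j$ such that $B_j^\eps\ne\emptyset$ and $|B_i^{-\eps}|\ge2^h$ for some $i\ge0$ with $|i-j|\le1$.
\end{enumerate}

\begin{theorem}\label{two}
We have $\|S_N\|\le CH^2$. Conversely, there is a frequency $\mu$ with
\[
\frac16\le\frac{\mu_n-x}{\lambda_n-x}\le6\quad\text{for all }n
\qquad\text{and}\qquad\|S^\mu_{\le x}\|\ge c\sqrt{\frac H{\log(2H)}} .
\]
\end{theorem}

So (A) and (B) are the only configurations that can make $\|S_N\|$ large, and each of them does so after a bounded distortion of the distances.

\subsection{Three lemmas}
We list a finite family of blocks by increasing index, with the negative block first in case of a tie.

\begin{lemma}\label{sep}
If the list of a finite family $\mathcal F$ of blocks has $r$ changes of sign, there is $u\in A$ with $0\le u\le1$ and $\|u\|_A\le C(1+r)$ that equals $1$ on the negative blocks of $\mathcal F$ and vanishes on its positive blocks and on $[1,\infty)$.
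\end{lemma}

\begin{proof}
We may assume that $\mathcal F$ contains both blocks of index $0$, since adding them increases $r$ by at most $2$. Put $V_j(\xi)=V(2^j\xi)$. Then $V_j-V_{j+1}=\phi_j^-+\phi_j^+$, where $\phi_j^\eps$ is the hat function with peak $1$ at $\eps2^{-j}$ and feet at $\eps2^{-j\pm1}$. All these hats have the same norm in $A$. On $O_j^\eps$ we have $\phi_j^\eps+\phi_{j+1}^\eps=1$, and the other hats vanish there.

Let $J$ exceed all indices in $\mathcal F$. Put $\gamma_j=1$ if the last block of the list with index at most $j$ is negative, and $\gamma_j=0$ otherwise. Summation by parts shows that $\sum_{j=0}^J\gamma_j(\phi_j^-+\phi_j^+)$ has norm at most $3(r+2)$.

Now, for each $B_j^\eps\in\mathcal F$, reset the coefficients of $\phi_j^\eps$ and $\phi_{j+1}^\eps$ to $1$ if $\eps=-1$ and to $0$ if $\eps=+1$. This changes a coefficient only if one of the next three blocks of the list has the opposite sign. So at most $6r$ coefficients change, and the resulting function $u$ has all the required properties.
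\end{proof}

\begin{lemma}\label{sidon}
Let $f=\sum a_\eta e^{i\eta t}$ be a polynomial with $a_0=0$, whose spectrum has at most $q$ points in each of the sets $U_j=\{2^{j-1}<|\eta|\le2^j\}$, $j\in\mathbf Z$. Then $\sum|a_\eta|\le Cq\|f\|_\infty$.
\end{lemma}

\begin{proof}
Passing to real and imaginary parts and doubling $q$, we may assume that $f$ is real. Let $j$ run over a residue class modulo $3$ for which the sets $U_j$ carry at least a third of $\sum|a_\eta|$. With $\beta=1/12$ put
\[
g_j=\frac\beta q\sum_{\eta\in U_j,\ a_\eta\ne0}\frac{\overline{a_\eta}}{|a_\eta|}e^{i\eta t},\qquad R_j=\prod_{l\le j}(1+g_l),
\]
where $l$ lies in the same class. Each $g_j$ is real, and the moduli of its coefficients add up to at most $\beta$. In particular $R_j\ge0$.

We have $R_j=R_{j-3}+g_jR_{j-3}$. The spectrum of $g_jR_{j-3}$ lies in $\{\frac5{14}2^j<|\eta|\le\frac872^j\}$, and these sets are disjoint. Hence $\mathcal M(R_j)=1$. By induction all non-constant coefficients of $R_j$ have modulus at most $2\beta/q$, because this bound for $R_{j-3}$ gives the bound $2\beta^2/q$ for $g_j(R_{j-3}-1)$. So the full product $R$ differs from $1+\sum g_j$ by a polynomial with coefficients of modulus at most $2\beta^2/q$. By \eqref{conv},
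\[
\|f\|_\infty\ge|f*R(0)|\ge\Big(\frac\beta{3q}-\frac{2\beta^2}q\Big)\sum|a_\eta|=\frac1{72q}\sum|a_\eta| .\qedhere
\]
\end{proof}

\begin{lemma}\label{lac}
Let $f=\sum a_\eta e^{i\eta t}$ be a polynomial with $a_0=0$ and $\|f\|_\infty\le1$, and let $q\ge1$. Let $\xi_1,\ldots,\xi_k$ be non-zero numbers with $\xi_{l+1}/\xi_l\ge4$. Suppose that for each $l$ the spectrum of $f$ has at most $q$ points $\eta$ with $\frac23<|\eta/\xi_l|<\frac43$. Then $\sum_l|a_{\xi_l}|\le C\log(2q)$.
\end{lemma}

\begin{proof}
For unimodular $\sigma_1,\ldots,\sigma_k$ and real $|y|\le1/2$, the Riesz product
\[
R_y(t)=\prod_l\big(1+2y\re(\sigma_le^{i\xi_lt})\big)
\]
is non-negative. The sums $\sum\alpha_l\xi_l$ with $\alpha_l\in\{0,\pm1\}$ are distinct. So $\mathcal M(R_y)=1$, and the coefficient of $R_y$ at such a sum is a unimodular constant times $y^{\sum|\alpha_l|}$. Each non-zero sum $\eta$ satisfies $\frac23<|\eta/\xi_l|<\frac43$ for some $l$.

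Write $f*R_y(0)=\sum_mc_my^m$. This algebraic polynomial is bounded by $1$ on $[-\frac12,\frac12]$. The spectrum of $f*R_{1/2}$ has at most $2q$ points in each $U_j$, so Lemma \ref{sidon} gives $\sum|c_m|2^{-m}\le Cq$. For $d=\lceil\log_2(Cq)\rceil$ the truncation $\sum_{m\le d}c_my^m$ is therefore bounded by $2$ on $[-\frac14,\frac14]$. Bernstein's inequality for the derivative at the midpoint yields
\[
\Big|\sum_l(\sigma_la_{\xi_l}+\overline{\sigma_l}a_{-\xi_l})\Big|=|c_1|\le8d .
\]
Comparing this with the same inequality for $(i\sigma_l)$ gives $|\sum\sigma_la_{\xi_l}|\le8d$. Now choose $\sigma_l$ with $\sigma_la_{\xi_l}=|a_{\xi_l}|$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem \ref{zig}]
Let $r$ be the number of sign changes in the list of all non-empty blocks. This list has an alternating sublist of length $r+1$. Taking every third member of the sublist gives a zigzag, so $r+1\le3Z$. Lemma \ref{sep} and \eqref{mult} now give the upper bound.

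Conversely, let $B_{j_l}^{\eps_l}$, $1\le l\le Z$, be a zigzag of non-empty blocks. Fix $\psi(t)=\int\varphi(\xi)e^{i\xi t}d\xi$, where $\varphi$ is smooth, is supported in $(\frac12,1)$, and has integral $1$. Put
\[
F(t)=\sum_l\eps_l\,\psi(\eps_l2^{-j_l}t).
\]
Since $|\psi(y)-\chi_{[-1,1]}(y)|\le C\min(|y|,|y|^{-1})$ and the signs alternate, $\|F\|_\infty\le C$. By Poisson summation, $F_T(t)=\sum_{m\in\mathbf Z}F(t+mT)$ is a polynomial with spectrum in $\bigcup_lO_{j_l}^{\eps_l}$. As $T\to\infty$ we have $\limsup\|F_T\|_\infty\le C$, and the sum of the coefficients of $F_T$ at negative frequencies tends to $-|\{l\mid\eps_l=-1\}|$. This number has modulus at least $\lfloor Z/2\rfloor$. We add the spectrum of $F_T$ to $\Lambda$, for large $T$. The case $Z=1$ is trivial, since the norm is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
\emph{The upper bound.} Put $h=H+1$, so that (A) and (B) fail. Call a non-empty block $B_j^\eps$ \emph{light} if $j\ge1$, $|B_j^\eps|<h$, and all six blocks with index in $\{j-1,j,j+1\}$ have fewer than $2^h$ points. Call the other non-empty blocks \emph{heavy}.

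We claim that the list of heavy blocks has at most $11h$ sign changes. Delete the blocks of index $0$, and every $B_j^\eps$ for which $|B_i^{-\eps}|\ge2^h$ for some $|i-j|\le1$. As (B) fails, we delete at most $2h$ blocks and lose at most $4h$ sign changes. For each remaining block there is a block of the same sign with at least $h$ points, whose index differs by at most $1$. Suppose the remaining list had an alternating sublist of length $7h$. Taking every seventh member would give a zigzag of length $h$ whose indices differ by at least $3$. Replacing its members by the large neighbours just mentioned would give (A). This proves the claim.

Apply Lemma \ref{sep} to the heavy blocks, and let $L$ be the union of the light ones. If $f=\sum a_\xi e^{i\xi t}$ has spectrum in $\Lambda$ and norm at most $1$, then
\[
\Big|\sum_{\xi<0}a_\xi\Big|\le\Big|\sum u(\xi)a_\xi\Big|+\sum_{\xi\in L}|a_\xi|\le Ch+\sum_{\xi\in L}|a_\xi| .
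\]
Split $L$ into at most $6h$ sets, each containing at most one point from each block, and using only blocks with one sign and with indices in one class modulo $3$. Lemma \ref{lac} applies to each of these sets with $q=6\cdot2^h$. Hence $\sum_{\xi\in L}|a_\xi|\le Ch^2$.

\emph{The lower bound.} Now put $h=H$. We may assume that $h$ is large. In each case we construct a polynomial $P$ and then move points of $\Lambda$ onto its spectrum.

Suppose that (A) holds, and let $k=\lfloor h/(20\log h)\rfloor$. Taking every third block of the zigzag, we find $k$ blocks $B_{j_l}^{\eps_l}$ with at least $h$ points each, alternating signs, and $j_l\ge j_{l+1}+3$, $j_k\ge3$. Put $\xi_l=\eps_l2^{-j_l}$. On $\mathbf T^k$ consider
\[
Q_0=1,\qquad Q_l=\prod_{m\le l}\frac{1+\re z_m}2,\qquad F=\sum_{l=1}^k\eps_lz_lQ_{l-1}.
\]
The $Q_l$ decrease in $[0,1]$, so $|\sum\eps_lQ_{l-1}|\le1$. Also $|z_l-1|^2Q_{l-1}=4(Q_{l-1}-Q_l)$. By Cauchy--Schwarz, $\sum|z_l-1|Q_{l-1}\le2\sqrt k$. Thus $|F|\le1+2\sqrt k$.

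Each $Q_{l-1}$ is a convex combination of monomials in $z_1,\ldots,z_{l-1}$ with exponents in $\{0,\pm1\}$. Draw $h$ monomials according to these weights, independently of each other and for each $l$, and replace $Q_{l-1}$ by their average $\widetilde Q_{l-1}$. This turns $F$ into a random polynomial $\widetilde F$. At a fixed point, $\widetilde F$ is a sum of $kh$ independent terms of modulus $1/h$, and its expectation is $F$. By Hoeffding's inequality, $|\widetilde F-F|>\sqrt k$ there with probability at most $4e^{-h/4}$.

Take a grid of at most $(7k^2)^k\le e^{h/10}$ points of $\mathbf T^k$, with spacing at most $k^{-2}$ in each angle. For some outcome, $|\widetilde F-F|\le\sqrt k$ on the whole grid. The function $\widetilde F-F$ is $2k^2$-Lipschitz for the maximum norm of the angles. Hence $|\widetilde F|\le6\sqrt k$ on $\mathbf T^k$.

Let $P$ arise from $\widetilde F$ by the substitution $z_l=e^{i\xi_lt}$. The term $\eps_lz_l\widetilde Q_{l-1}$ gives at most $h$ frequencies, all in $\xi_l\,[\frac67,\frac87]$, and its coefficients add up to $\eps_l$. Therefore
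\[
\|P\|_\infty\le6\sqrt k,\qquad\Big|\sum_{\xi<0}a_\xi(P)\Big|\ge\lfloor k/2\rfloor .
\]
We move points of $B_{j_l}^{\eps_l}$ onto the frequencies of the $l$th term.

Suppose that (B) holds, and let $k=\lfloor h/4\rfloor$. We treat $\eps=+1$; for $\eps=-1$ reflect the construction. Choose $k$ of the indices in (B), all at least $3$ and congruent modulo $3$, and a point $\xi_l$ in each of the corresponding blocks $B_{j_l}^+$. The ratio of the larger to the smaller of any two $\xi_l$ exceeds $4$, so mass $k^{-1/2}$ at each $\xi_l$ is admissible. Take $g+g^-$ from Proposition \ref{lower}, and let $P$ be
\[
(g+g^-)*\prod_l(1+\cos\xi_lt)
\]
with its constant term removed. Then $\|P\|_\infty\le C$, and the part of $P$ with positive frequencies is $g/2$. So the coefficient sums of $P$ on both sides of $0$ have modulus at least $\sqrt k/2-C$. There are at most $3^k\le2^h$ negative frequencies, and each lies in some $-\xi_l\,(\frac23,\frac43)$. We fill those belonging to $\xi_l$ with points from the negative block that (B) provides for $j_l$. These blocks are distinct for distinct $l$.

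In both cases every moved point is multiplied by a factor in $(\frac16,6)$, and it starts and ends in $[-\frac14,\frac14]$. If an unmoved point coincides with a moved one, we shift it slightly. Numbering the new points increasingly preserves the bounds on the ratios, since the increasing bijection between two finite sets of reals minimizes the largest displacement; we apply this to $\log|\xi|$ on each side of $0$. The resulting frequency $\mu$ has the required properties, as testing on $P$ shows.
\end{proof}

\section{On Bohr's theorem}\label{bohr}

Put $H_N=H\big(\lambda,\frac12(\lambda_N+\lambda_{N+1})\big)$.

\begin{theorem}\label{bt}
If $H_N=e^{o(\lambda_N)}$, then $\lambda$ satisfies Bohr's theorem. This is the case whenever
\begin{equation}\label{oc}
1+\min\big(\oct(E_N^-),\oct(E_N^+)\big)=e^{o(\lambda_N)},
\end{equation}
and in particular under $(NC)$, or if $\log N=o(\lambda_N)$.
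\end{theorem}

\begin{proof}
By the Bohr--Cahen formula \cite[Corollary 2.5]{Sch}, the abscissa of uniform convergence of $D$ is at most $\limsup_N\lambda_N^{-1}\log\|S_N(D)\|_\infty$. So the first claim follows from Theorem \ref{two}.

Let $x$ be the midpoint used in the definition of $H_N$. Each of (A) and (B) forces at least $(h-1)/3$ non-empty blocks of each sign. The distance from a term to $x$ is between one half of and the whole of the corresponding element of $E_N^\pm$. So each octave of $E_N^\pm$ accounts for at most three blocks. The terms in $(2\lambda_N,2x]$ are further than $x/4$ from $x$ and occupy at most two blocks. Hence $H_N$ is at most $C$ times the left-hand side of \eqref{oc}. Finally, $\oct(E_N^-)\le N$, and $\oct(E_N^+)$ is at most a constant times the infimum in \eqref{bay}.
\end{proof}

\begin{remark}\upshape
Both implications from $(NC)$ to \eqref{oc} and from \eqref{oc} to $H_N=e^{o(\lambda_N)}$ are strict. The frequency of Remark \ref{cluster} satisfies \eqref{oc} but not $(NC)$.

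Next let $\lambda$ consist of the numbers $k\pm2^{-j}$ with $k\ge1$ and $2\le j\le e^k$. For the cut at $x=k$ both sets $E_N^\pm$ meet at least $ce^k$ octaves. So \eqref{oc} fails, and both capacities are at least $ce^{k/2}$. On the other hand, take any cut $x$. Apart from $O(\log(2+x))$ blocks, every block corresponds to an interval $I$ of terms within distance $1/4$ of $x$, and these terms come from at most two clusters. Unless the centre of a cluster is within $|I|/2$ of $I$, the cluster has at most two terms in $I$. This exception occurs for boundedly many blocks. So only $O(\log(2+x))$ blocks have more than four points. Hence $H_N\le C\log(2+\lambda_N)$, and Bohr's theorem holds. This example also shows that the minimum of the two optimal one-sided bounds can be far larger than the two-sided one.
\end{remark}

\end{document}
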